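# Canonical embeddings in terms of singularity index for algebraic threefolds

Claude

*Autonomous unpublished manuscript*

## Introduction

We work over $\mathbb C$. A *canonical threefold* is a normal projective threefold $X$ with canonical singularities and ample canonical divisor $K=K_X$. These are the canonical models of the threefolds of general type. The least $r\ge1$ for which $rK$ is Cartier is the *singularity index*, or canonical index, of $X$. It equals the index of any minimal model. We write $\phi_m$ for the map given by $|mK|$.

Bombieri [1] showed that $\phi_m$ embeds the canonical model of a surface for all $m\ge5$. For threefolds, most work has concerned the weaker property of birationality. Improving on Hanamura [10], M. Chen obtained the following bound.

**Theorem 0** ([4]). *If $r\ge7$, then $\phi_m$ is birational for all $m\ge 2r+6$.*

It has since turned out that birationality can be bounded independently of $r$. It holds for $m\ge57$ ([2], [5]), and for $m\ge5$ when $r=1$ ([3]). These results concern general points only.

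At special points much less is known. Lee [15] proved that $|mK|$ is free for $m\ge4$ when $r=1$. For an ample line bundle $L$ on a smooth threefold, $K+4L$ is free ([6], [12]; see [18] for all dimensions), and $K+6L$ separates distinct points ([8]). In dimension two, Liu and Rollenske [16] recently proved an embedding theorem for stable surfaces of arbitrary index.

We show that for threefolds the index does govern the behaviour at special points, and we determine how. Call $\phi_m$ a *quasi-embedding* if it is defined and injective on the whole open set where $mK$ is Cartier, and its differential is injective at every smooth point of $X$. Let $e_0(r)$ be the least integer such that $\phi_m$ is a quasi-embedding for all $m\ge e_0(r)$ and all canonical threefolds of index $r$.

**Main Theorem.** *Let $X$ be a canonical threefold of index $r$.*

(i) *If $h^0(X,kK)\ge2$, then $\phi_m$ is a quasi-embedding for all $m\ge 2r+2k+2$.*

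(ii) *If $r=1$, then $\phi_m$ is a quasi-embedding for all $m\ge5$.*

(iii) *The function $e_0(r)$ satisfies*

| $r=1$ | $r\ge3$ odd | $r$ arbitrary |
|---|---|---|
| $e_0(1)=5$ | $2r-1\le e_0(r)\le 2r+38$ | $e_0(r)\le 2r+38$ |

So the slope $2$ of Theorem 0 is the true slope for the embedding problem. The bound in (i) is attained for $r=2$, $k=1$.

A finite injective morphism is a closed immersion near each point where it is unramified. This gives the following.

**Corollary.** *If $r\mid m$ and $m\ge 2r+38$, or if $r=1$ and $m\ge5$, then $\phi_m$ is a morphism which maps $X$ homeomorphically onto its image and embeds the smooth locus of $X$. This applies to $\phi_{3r}$ whenever $r\ge38$.*

*Remark.* We do not prove separation of tangent vectors at singular points of $X$. We also do not determine the exact additive constant in $e_0(r)$ for $r\ge2$.

The method is as follows. We pass an integral divisor $S$ of small degree through the subscheme to be separated, and filter $\mathcal O_X(mK)$ by the multiplier ideals of the multiples of $S$. This is the usual Kawamata–Shokurov technique, as in [6] and [12]. An obstruction to separation lives on one step of the filtration. If that step is a surface, a Zariski decomposition moves the obstruction to a curve. Here we adapt Sakai's approach to Reider's theorem ([20]; see also [7], [17]).

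For a tangent vector at $x$, the resulting curve $C$ need not be a log canonical centre, and it may be very singular. The obstruction forces $\operatorname{mult}_xC$ to be large. An earlier step of the same filtration bounds the conductor of $C$ from above. The two estimates leave only a triple point, which we exclude directly.

## 1. Preliminaries

We use the terminology of [14]. Let $X$ be a canonical threefold of index $r$, and let $X^\circ$ be the open set where $K$ is Cartier. Since $X$ has Du Val singularities in codimension two, $X\setminus X^\circ$ is finite. For every curve $C$ and every prime divisor $S_1$ on $X$ we have
$$K\cdot C\in\tfrac1r\mathbb Z_{>0},\qquad K^2\cdot S_1\in\tfrac1r\mathbb Z_{>0}.\tag{1.1}$$
For the second assertion, note that for all $j\gg0$ a general member of $|jrK|$ lies in $X^\circ$, so that $jrK^2\cdot S_1\in\mathbb Z$.

An integral Weil divisor is *admissible* if it is $\mathbb Q$-Cartier on $X$ and Cartier on $X^\circ$. We write $D\preceq D'$ if $D'-D$ is nef. For a positive integer $k$ we consider the condition

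$(H_k)$ *Every point of $X$ lies on an effective admissible divisor $S\preceq kK$.*

It holds if $h^0(X,kK)\ge2$.

**Vanishing Theorem.** *Let $\pi:Y\to X$ be a morphism from a smooth projective variety, and let $M$ be an $\mathbb R$-divisor on $Y$ whose fractional part has simple normal crossing support.*

(i) *If $M$ is nef and big, then $H^i(Y,K_Y+\lceil M\rceil)=0$ for $i>0$.*

(ii) *If $\pi$ is birational onto its image and $M$ is $\pi$-nef, then $R^i\pi_*\mathcal O_Y(K_Y+\lceil M\rceil)=0$ for $i>0$.*

This is the Kawamata–Viehweg theorem. For $\mathbb Q$-divisors on a surface the normal crossing assumption is unnecessary ([19]).

If a prime divisor $T$ has integral coefficient in $M$, we define $M|_T$ by restricting $\lfloor M\rfloor$ as a line bundle and $\{M\}$ as a divisor. Under simple normal crossings, $\lceil M|_T\rceil=\lceil M\rceil|_T$.

## 2. Some lemmas

Let $\rho:T\to X$ be a morphism from a smooth projective surface, birational onto its image. For an integral divisor $A$ on $T$ put $\mathcal F(A)=\rho_*\mathcal O_T(K_T+A)$.

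**Lemma 2.1.** *Let $\Sigma\subset X$ be finite and let $M$ be a nef and big $\mathbb Q$-divisor on $T$. Let $Z$ be an effective $\mathbb Q$-divisor with $\rho(Z)\subset\Sigma$ and $M\cdot Z=0$, and put $\delta=-Z^2$.*

*Let $\lambda$ be a nonzero linear form on $\bigoplus_{x\in\Sigma}\mathcal F(\lceil M\rceil)_x$ which vanishes on global sections and on the stalks of $\mathcal F(\lceil M-Z\rceil)$. Suppose that $\beta>0$ satisfies*
$$\beta-\beta^2/M^2>\delta/4 .$$
*Then there are an integral divisor $A$ and an irreducible curve $\Gamma$ with $A+\Gamma\le\lceil M\rceil$ such that:*

(i) *$\rho(\Gamma)$ is a curve meeting $\Sigma$;*

(ii) *$H^1(T,K_T+A)=0$ and $R^1\rho_*\mathcal O_T(K_T+A)=0$;*

(iii) *$\lambda$ vanishes on $\mathcal F(A)$ but not on $\mathcal F(A+\Gamma)$;*

(iv) *$A\cdot\Gamma>(1-\beta/M^2)\,M\cdot\Gamma$;*

(v) *the coefficient $b>0$ of $\Gamma$ in $M-A$ satisfies $b\,M\cdot\Gamma<\beta$.*

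*Proof.* We have $Z\ne0$ because $\lambda\neq0$. The function $f(y)=y-y^2/M^2$ increases on $[0,M^2/2]$ to its maximum $M^2/4$. Hence $0<\delta<M^2$, and $M-Z$ is big. Let $M-Z=P+Q$ be its Zariski decomposition, with negative part $Q$.

Step 1. We show that $M\cdot Q<\beta$.

Put $y=M\cdot Q$ and $p=Z\cdot Q$. From $P\cdot Q=0$ we get $Q^2=y-p$, so $p\ge y$. The class $Q-\frac y{M^2}M+\frac p\delta Z$ is orthogonal to $M$, so its square is at most $0$. This reads
$$\frac{p^2}{\delta}-p\le \frac{y^2}{M^2}-y .$$
The left side is at least $-\delta/4$, so $f(y)\le\delta/4<f(\beta)$. If $y\ge\delta/2$, the left side would be at least $y^2/\delta-y$, which exceeds the right side. Thus $y<\delta/2<M^2/2$, and it follows that $y<\beta$.

Step 2. Choice of $A$.

Consider the integral divisors $A$ with $\lceil P\rceil\le A\le\lceil M\rceil$ such that $H^1(K_T+A)=0$ and $\lambda$ vanishes on $\mathcal F(A)$. The divisor $\lceil P\rceil$ is one of them. Take a maximal one. Then $A\neq\lceil M\rceil$.

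Write $M-A=B-B'$ with $B,B'$ effective and without common components. The components of $B$ are those of $\lceil M\rceil-A$. Also $B\le Z+Q$, so $M\cdot B<\beta$.

Step 3. Choice of $\Gamma$.

By the Hodge index theorem $B^2\le(M\cdot B)^2/M^2$, and $B^2<0$ if $M\cdot B=0$. Therefore
$$A\cdot B\ge M\cdot B-B^2>(1-\beta/M^2)\,M\cdot B .$$
So some component $\Gamma$ of $B$ satisfies (iv). Property (v) follows from $M\cdot B<\beta$.

Since $A\cdot\Gamma>0$, we have $H^1(\Gamma,\omega_\Gamma(A))=0$, and hence $H^1(K_T+A+\Gamma)=0$. The maximality of $A$ now gives (iii). In particular $\rho(\Gamma)$ meets $\Sigma$.

We have $H^1(X,\mathcal F(A))=0$, so all sections of $\mathcal F(A+\Gamma)/\mathcal F(A)$ lift. If $\rho(\Gamma)$ were a point, $\lambda$ would therefore be nonzero on a global section. This proves (i).

Finally, the direct image of $A$ on the normalization of $\rho(T)$ is big, so $H^2(X,\mathcal F(A))=0$ by Serre duality. The Leray spectral sequence then shows that $H^1(K_T+A)=0$ surjects onto the sections of the finitely supported sheaf $R^1\rho_*\mathcal O_T(K_T+A)$. This proves (ii). ∎

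**Lemma 2.2.** *Let $(V,x)$ be a klt surface germ of multiplicity $d$. Then $(V,\mathfrak m_x^{2/d})$ is not klt.*

*Proof.* This is clear if $d=1$. Otherwise let $g:V'\to V$ be the minimal resolution, with fundamental cycle $Z_0$ and $K_{V'}+\Delta=g^*K_V$. The singularity is rational, so
$$\mathfrak m_x\mathcal O_{V'}=\mathcal O(-Z_0),\qquad Z_0^2=-d,\qquad \Delta\cdot Z_0=2-d .$$
Thus $(\Delta+\frac2dZ_0-Z_0)\cdot Z_0=0$. Since $-Z_0$ is $g$-nef and not numerically trivial, some coefficient of $\Delta+\frac2dZ_0$ is at least the corresponding coefficient of $Z_0$. That coefficient is at least $1$. ∎

**Lemma 2.3.** *Let $x$ be a singular point of an integral curve. Let $(R,\mathfrak m)$ be the local ring, $\tilde R$ its normalization and $\mathfrak c$ the conductor. Put $\mu=\dim\tilde R/\mathfrak m\tilde R$, which is the multiplicity, and $\gamma=\dim\tilde R/\mathfrak c$. If $\gamma<\mu+2$, then $\mathfrak c=\mathfrak m=\mathfrak m\tilde R$ and $\dim\mathfrak m/\mathfrak m^2=\mu$.*

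*Proof.* We have $\mathfrak c\subset\mathfrak m\subset\mathfrak m\tilde R$. If $\mathfrak m$ is not an $\tilde R$-module, both inclusions are strict, and $\gamma\ge\mu+2$. Otherwise both are equalities, and $\mathfrak m/\mathfrak m^2\cong\tilde R/\mathfrak m\tilde R$. ∎

## 3. The separation of points

### 3.1. Set up

Let $S$ and $N$ be admissible divisors with $S$ effective, $S\preceq kK$ and $N\succeq nK$. Let $\tau\subset S$ be a subscheme of length $\ell\in\{1,2\}$ along which $K+N$ is Cartier. If $\tau$ is not reduced, we require its support to be a smooth point of $X$. Assume one of the following:

(a) $n\ge\ell r+k+2$;

(b) $r=k=1$ and $n=\ell+2$.

Suppose that the restriction $H^0(X,K+N)\to H^0(\tau,\mathcal O_\tau(K+N))$ is not surjective. Choose a nonzero linear form $\lambda$ on the target which vanishes on the image. For a subsheaf $\mathcal I\subset\mathcal O_X(K+N)$, we write $\lambda(\mathcal I)=0$ if $\lambda$ vanishes on $\bigoplus_{x\in\tau}\mathcal I_x$.

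Let $S_i$ be the components of $S$. Fix $h>0$ such that every $hS_i$ is Cartier outside a finite set. Take a log resolution $\pi:Y\to X$ of $(X,S)$, composed of blow-ups, such that:

1. the strict transforms $T_i$ of the $S_i$ are disjoint;
2. the ideals $I_\tau$, $\mathfrak m_x$ ($x\in\tau$) and $\mathcal O_X(-hS_i)$ become invertible;
3. there is an effective $\mathbb R$-divisor $F$, whose support is the whole exceptional divisor, with $\pi^*K-F$ ample.

We choose $F$ so that its coefficients and $1$ are linearly independent over $\mathbb Q$. For an effective $\mathbb R$-divisor $G$ on $Y$ put
$$\mathcal J(G)=\pi_*\mathcal O_Y(K_Y+\lceil\pi^*N-G\rceil)\subset\mathcal O_X(K+N).$$
Wherever $K+N$ is Cartier, $\mathcal J(0)=\mathcal O_X(K+N)$. Also $\mathcal J(\pi^*S)\subset\mathcal O_X(K+N-S)$. So there is a least $t$ with $\lambda(\mathcal J(t\pi^*S))=0$. It is rational, and $0<t\le1$.

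Define
$$M=\pi^*(N-tS),\qquad \Phi=\lceil tS\rceil-S_{\rm red},\qquad \mathcal A=\pi_*\mathcal O_Y\Big(K_Y+\lceil M\rceil+{\sum}'T_i\Big),$$
where $\sum'$ runs over the $S_i$ with integral coefficient in $tS$. Then $\mathcal A\subset\mathcal O_X(K+N-\Phi)$. The vanishing theorem gives an exact sequence
$$0\to\mathcal J(t\pi^*S)\to\mathcal A\to{\bigoplus}'\pi_*\mathcal O_{T_i}\big(K_{T_i}+\lceil M|_{T_i}\rceil\big)\to0,\tag{3.1}$$
which stays exact on global sections.

Let $\tau'\subset\tau$ be the scheme residual to $\Phi$, with ideal $I_\tau:I_\Phi$. Near $\tau'$ the sheaf $\mathcal O_X(K+N-\Phi)$ is invertible. On this sheaf $\lambda$ factors through restriction to $\tau'$.

### 3.2. Curve pieces

A *curve piece* is a pair of subsheaves $\mathcal I\subset\mathcal I'\subset\mathcal O_X(K+N)$ with the following two properties.

- We have $\mathcal I'/\mathcal I\cong\nu_*\mathcal V$, where $\nu:\Gamma\to X$ is a non-constant map from a smooth connected projective curve and $\mathcal V\neq0$ is locally free.
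- The map $H^0(\mathcal I')\to H^0(\mathcal V)$ is surjective.

The piece *has width* $w$ if $H^1(\Gamma,\mathcal V(-\Theta))=0$ for every divisor $\Theta$ with $\deg\Theta\le w\deg\nu^*K$. It *carries* $\lambda$ if $\lambda(\mathcal I)=0$ and $\lambda(\mathcal I')\ne0$.

If a piece of width $w$ has rank one, taking $\Theta$ with $\mathcal V(-\Theta)\cong\omega_\Gamma$ shows that
$$\deg\mathcal V>2g(\Gamma)-2+w\deg\nu^*K.\tag{3.2}$$

Fix a sufficiently small rational $\varepsilon\in(0,\frac12)$ and put $\mathcal J_s=\mathcal J(s\pi^*S+\varepsilon F)$. We write $\mathcal J_{s-}$ for $\mathcal J_{s-\eta}$ with $0<\eta\ll1$. Comparing coefficients gives
$$\mathcal J_{t-}=\mathcal A .$$

**Lemma 3.3.** *Here we assume only that $N$ is admissible and $N\succeq nK$ with $n\ge k+1$. Let $0<s\le1$. Suppose that an exceptional divisor $E$ has integral coefficient in $M_s=\pi^*(N-sS)-\varepsilon F$, and that $\mathcal J_s\ne\mathcal J_{s-}$. Then all sections of $\mathcal J_{s-}/\mathcal J_s$ lift to $\mathcal J_{s-}$. Moreover, either this quotient has finite support, or $\mathcal J_s\subset\mathcal J_{s-}$ is a curve piece of width $n-k-\frac12$ on the normalization of $\pi(E)$.*

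*Proof.* By the choice of $F$, no other component of $\pi^*S+F$ has rational coefficient in $M_s$. The divisor
$$M_s=\pi^*(N-sS-\varepsilon K)+\varepsilon(\pi^*K-F)$$
is ample. By the vanishing theorem the quotient is $\pi_*\mathcal O_E(K_E+\lceil M_s|_E\rceil)$, and its sections lift.

Suppose that $\pi(E)$ is a curve. Let $\Gamma$ be its normalization and $g:E\to\Gamma$ the induced map. Put $\mathcal V=g_*\mathcal O_E(K_E+\lceil M_s|_E\rceil)$. If $\deg\Theta\le(n-k-\frac12)K\cdot\pi(E)$, then $M_s|_E-g^*\Theta$ is ample. Hence
$$H^1(\Gamma,\mathcal V(-\Theta))\subset H^1(E,K_E+\lceil M_s|_E\rceil-g^*\Theta)=0 .\qquad∎$$

**Proposition 3.4.** *There is a curve piece of width $n-k-1$ which carries $\lambda$ and has $\mathcal I'\subset\mathcal O_X(K+N-\Phi)$. If $\Phi$ does not meet $\tau$, the piece has width $n-k-\frac12$.*

*Proof.* Step 1. The case $\lambda(\mathcal A)=0$.

Fix $t'\in(0,t)$, independent of $\varepsilon$, such that no component of $S$ has integral coefficient in $sS$ for $t'\le s<t$. As $\varepsilon$ is small, $\mathcal J_{t'}=\mathcal J(t'\pi^*S)$, and $\lambda$ is nonzero on this sheaf. On the other hand $\lambda(\mathcal J_{t-})=0$.

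So the least $s$ with $\lambda(\mathcal J_s)=0$ lies in $(t',t)$. The jump at $s$ is therefore caused by an exceptional divisor. The quotient in Lemma 3.3 cannot have finite support, because its sections lift and $\lambda$ kills global sections. Thus $\mathcal J_s\subset\mathcal J_{s-}$ is the required piece.

From now on assume $\lambda(\mathcal A)\ne0$. Then $\lambda$ induces a nonzero form on one summand in (3.1), say the one belonging to $S_1$. This form kills the global sections of that summand. Put $T=T_1$ and $\rho=\pi|_T$, and use the notation $\mathcal F(\cdot)$ of §2.

Step 2. We construct a cycle $Z$ as in Lemma 2.1, with $\Sigma=\operatorname{Supp}\tau$, such that
$$\delta\le4\ell;\quad\text{and if $\delta=4\ell$ and $t=1$, then $S=S_1$ near $\tau$.}\tag{3.3}$$

Put $D=tS-\Phi$. Its coefficients lie in $(0,1]$, and $S_1$ has coefficient $1$.

Suppose first that $\tau'$ is reduced. The form on $\mathcal F(\lceil M|_T\rceil)$ involves only those $x\in\tau'\cap S_1$ at which $\mathcal A=\mathcal O_X(K+N-\Phi)$. At such a point $(X,D)$ is plt, because the $T_i$ are disjoint. So, near $x$, we have $\lfloor D\rfloor=S_1$, the surface $S_1$ is normal, and it is klt together with its different.

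Let $d_x$ be the multiplicity of $S_1$ at $x$ and write $\mathfrak m_x\mathcal O_T=\mathcal O_T(-Z_x)$. Take $Z=\sum\frac2{d_x}Z_x$, summed over these points. By Lemma 2.2, $\lambda$ vanishes on $\mathcal F(\lceil M|_T-Z\rceil)$. We have $\delta=\sum4/d_x\le4\ell$. Equality requires $\ell$ such points, and then $\Phi$ misses $\tau$. This gives (3.3).

Suppose next that $\tau'$ is not reduced. Then $\tau'=\tau$ is supported at a smooth point $x\notin\Phi$. Choose coordinates with $I_\tau=(z_1^2,z_2,z_3)$, and let $v$ be the monomial valuation with weights $(1,2,2)$. It is the Rees valuation of $I_\tau=\{v\ge2\}$, so it appears on $Y$. Its discrepancy is $4$.

Write $I_\tau\mathcal O_Y=\mathcal O_Y(-G_\tau)$ and put
$$u=v(S_1),\qquad c=\max\{0,\,3-\tfrac12v(D)\},\qquad Z=c\,G_\tau|_T .$$
Since $-G_\tau$ is $\pi$-nef, the sheaf $\pi_*\mathcal O_Y(K_Y+T+\lceil M-cG_\tau\rceil)$ surjects onto $\mathcal F(\lceil M|_T-Z\rceil)$. Its local sections at $x$ satisfy $v\ge\lfloor v(D)+2c\rfloor-4\ge2$, so $\lambda$ kills them.

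Two general combinations of the generators of $I_\tau$ cut out a curve $z_2=a_2z_1^2$, $z_3=a_3z_1^2$. It meets $S_1$ at $x$ with multiplicity $u$. Hence $\delta=c^2u$. As $v(D)\ge u$, either $c=0$, or $u\le5$ and
$$\delta\le\tfrac14u(6-u)^2\le8 .$$
Equality requires $v(D)=u=2$, and then $D=S_1$ near $x$. This proves (3.3).

Step 3. The numerical hypothesis of Lemma 2.1.

Put $\alpha=n-tk$ and $\beta=\alpha/r$. Then $N-tS\succeq\alpha K$, and $(M|_T)^2\ge\alpha^2/r$ by (1.1). Therefore
$$\beta-\frac{\beta^2}{(M|_T)^2}\ \ge\ \frac{\alpha-1}r\ \ge\ \ell\ \ge\ \frac\delta4 .\tag{3.4}$$
We claim that one of these inequalities is strict.

Suppose not. Then we are in case (b), with $t=1$ and $(M|_T)^2=\alpha^2$, and $S=S_1$ near $\tau$. The divisor $N-S$ is the sum of $\alpha K$ and the nef divisors $N-nK$ and $K-S$. So the equality $(M|_T)^2=\alpha^2$ forces
$$K^2\cdot S_1=K\cdot S\cdot S_1=1 .$$

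Define $T^*$ by $\mathcal O_X(-hS_1)\cdot\mathcal O_Y=\mathcal O_Y(-hT^*)$. Outside the preimage of a finite set it is the pull-back of $S_1$. Hence $\pi^*K\cdot T^*\cdot E=0$ for every exceptional divisor $E$. When $r=1$, the integer $K^3$ is even ([3], §2). The Hodge index theorem therefore gives
$$\pi^*K\cdot T^*\cdot T=\pi^*K\cdot(T^*)^2\le\frac{(K^2\cdot S_1)^2}{K^3}\le\frac12 .$$
The divisor $R=\pi^*S-T^*$ is effective, does not contain $T$, and misses $\pi^{-1}(\tau)$. By the last inequality, $\pi^*K\cdot R\cdot T\ge\frac12$.

For small rational $\eta>0$ put $M'=M+\eta R$. This divisor is nef and big, because $j\pi^*K-T^*$ is nef for $j\gg0$. Moreover $(M'|_T)^2>\alpha^2$.

By the vanishing theorem, sections of $K_T+\lceil M'|_T\rceil$ lift to $K_Y+T+\lceil M'\rceil$, and so give sections of $K+N$. Near $\pi^{-1}(\tau)$ we have $M'=M$. Hence Lemma 2.1 applies to $M'|_T$, $Z$, $\lambda$ and $\beta=\alpha$.

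The resulting curve $\Gamma$ meets $\pi^{-1}(\tau)$, so it does not lie in $R$. Thus $M'\cdot\Gamma\ge\alpha$. Also $\Gamma$ has integral coefficient in $M'|_T$, so $b\ge1$. This contradicts Lemma 2.1(v), and the claim follows.

Step 4. The piece.

Apply Lemma 2.1 to $M|_T$. We obtain $A$, $\Gamma$ and $b$ with
$$A\cdot\Gamma>(\alpha-1)\,\pi^*K\cdot\Gamma,\qquad b\;\pi^*K\cdot\Gamma<\frac1r.\tag{3.5}$$
By (1.1), $0<b<1$. So $\Gamma$ is a component of the fractional part of $M|_T$, and in particular it is smooth.

By Lemma 2.1(ii), $\mathcal F(A+\Gamma)/\mathcal F(A)=\rho_*\omega_\Gamma(A)$, and the sections of this quotient lift. The preimages of $\mathcal F(A)\subset\mathcal F(A+\Gamma)$ in $\mathcal A$ therefore form a curve piece carrying $\lambda$. By (3.5) it has width $\alpha-1\ge n-k-1$.

If $t=1$, then $M$ is integral over $X^\circ$, which contradicts $0<b<1$. So $t<1$. If $\Phi$ misses $\tau$, then $S_1$ has coefficient exactly $1$ in $tS$, and hence $t\le\frac12$. In that case $\alpha-1\ge n-\frac k2-1\ge n-k-\frac12$. ∎

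**Proposition 3.5.** *In the situation of 3.1, $\tau$ is non-reduced and is supported at a point $x\notin\Phi$. The image $C$ of the piece of Proposition 3.4 satisfies*
$$\operatorname{mult}_xC>(n-k-\tfrac12)\,K\cdot C .$$

*Proof.* Suppose that $\Theta$ is effective and that $\lambda$ vanishes on $\nu_*\mathcal V(-\Theta)$. Then $H^0(\mathcal V)\to H^0(\mathcal V|_\Theta)$ is not surjective, so $H^1(\mathcal V(-\Theta))\ne0$. We construct such a $\Theta$ point by point over $x\in\tau'\cap C$.

- If $\mathcal I'=\mathcal O_X(K+N-\Phi)$ at $x$, then $\nu_*\mathcal V$ is a cyclic $\mathcal O_X$-module there. So $\nu$ is a closed immersion near $x$. We take the part of $\nu^{-1}(\tau')$ over $x$. Its degree is at most the length of $\tau'$ at $x$.
- If $\mathcal I'$ is smaller at $x$ and $\tau'$ is reduced, nothing is needed over $x$.
- If $\mathcal I'$ is smaller at $x$ and $\tau'$ is not reduced, then $\lambda$ kills $\mathfrak m_x\mathcal I'$. We take the scheme-theoretic fibre $\nu^{-1}(x)$, which has degree $\deg(\Gamma\to C)\cdot\operatorname{mult}_xC$.

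If the third case does not occur, then $\deg\Theta\le\ell\le(n-k-1)/r$. This contradicts the width of the piece. So the third case occurs. Then $x\notin\Phi$, and the width $n-k-\frac12$ gives the inequality. ∎

**Theorem 3.6.** *Assume $(H_k)$. Suppose that $m\ge2r+2k+2$, or that $r=k=1$ and $m=5$. Then $\phi_m$ is defined and injective on the open set where $mK$ is Cartier. It also separates a tangent vector $\tau$ at a smooth point $x$ whenever some effective admissible $S\preceq kK$ contains $x$ but not $\tau$.*

*Proof.* By Proposition 3.5, the restriction map in 3.1 is surjective whenever $\tau$ is reduced. For $N=(m-1)K$, condition (a) or (b) holds for both values of $\ell$. So $|mK|$ is free wherever $mK$ is Cartier, and it separates two such points if they lie on a common divisor $S$ as in $(H_k)$.

Now let $\tau$ be a pair of such points, or a tangent vector at a smooth point, with $S\cap\tau=\{x\}$. Let $y$ be the residual point. Then $mK-S$ is Cartier at $y$.

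For $N=(m-1)K-S$ we may take $n=m-1-k$, and (a) or (b) holds with $\ell=1$. Using a divisor through $y$ given by $(H_k)$, we conclude that $|mK-S|$ is free at $y$. Adding $S$ gives a member of $|mK|$ which contains $x$ but not $\tau$. ∎

## 4. The separation of tangent vectors

Keep the assumptions of Theorem 3.6. Suppose that $|mK|$ does not separate a tangent vector $\tau$ at a smooth point $x$. Take $S\ni x$ as in $(H_k)$. By Theorem 3.6 we have $\tau\subset S$. So 3.1 applies with $N=(m-1)K$.

Proposition 3.5 gives $x\notin\Phi$ and a curve $C$ with
$$\mu:=\operatorname{mult}_xC>(m-k-\tfrac32)\,K\cdot C.\tag{4.1}$$
In particular $\mu\ge3$.

Let $\tilde C$ be the normalization of $C$ and $g$ its genus. Let $\gamma$ be the colength of the conductor at $x$, as in Lemma 2.3. Write $\mathcal O_C(jK)$ for $\mathcal O_X(jK)|_C$ modulo torsion.

**Proposition 4.1.** *For every integer $j\ge k+2$,*
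$$\gamma<\lfloor jK\cdot C\rfloor-(j-k-\tfrac32)\,K\cdot C+2.\tag{4.2}$$

*Proof.* Step 1. Reduction.

It suffices to find a line bundle $\mathcal W$ on $\tilde C$ which embeds in $\mathcal O_C(jK)$ as an $\mathcal O_C$-module and satisfies
$$\deg\mathcal W>2g-2+(j-k-\tfrac32)\,K\cdot C.\tag{4.3}$$
Indeed, let $\mathcal N$ be the pull-back of $\mathcal O_X(jK)$ to $\tilde C$, modulo torsion. There is a nonzero map from $\mathcal N^{\otimes r}$ to the pull-back of $\mathcal O_X(jrK)$, so $\deg\mathcal N\le\lfloor jK\cdot C\rfloor$. At $x$, the sheaf $\mathcal W$ is an ideal of $\mathcal O_C$ which is also an $\mathcal O_{\tilde C}$-module, so it lies in the conductor. Hence $\deg\mathcal W\le\deg\mathcal N-\gamma$, and (4.2) follows.

In what follows we keep $Y$, $t$ and $\varepsilon$, but replace $N$ by $(j-1)K$. On $X^\circ$ this only twists $\mathcal J_s$ and $\mathcal A$ by a line bundle.

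Step 2. Suppose that $\mathcal A\ne\mathcal O_X(jK)$ at the generic point of $C$.

Let $s$ be the least number such that $\mathcal J_s\neq\mathcal O_X(jK)$ at that point. Since $\mathcal J_{t-}=\mathcal A$, we have $0<s<t$. As $x\notin\Phi$, every component of $S$ through $x$ has coefficient less than $1$ in $sS$. So the jump is caused by an exceptional divisor with image $C$.

Lemma 3.3, with $n=j-1$, gives a curve piece on $\tilde C$ of width $j-k-\frac32$. At the generic point of $C$ its quotient is cyclic. It therefore has rank one and embeds in $\mathcal O_C(jK)$. Now (4.3) follows from (3.2).

Step 3. Suppose that $\mathcal A=\mathcal O_X(jK)$ at the generic point of $C$.

A piece from Step 1 of Proposition 3.4 has $\mathcal A\subset\mathcal J_s\subsetneq\mathcal J_{s-}$ at the generic point of its curve. So our piece comes from Step 4 of that proposition. We use $T$, $\Gamma$ and $b$ from there, and we have $t\le\frac12$.

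The pair $(X,tS)$ is plt at the generic point of $C$. So $S_1$ is normal there, and $\Gamma=\tilde C$.

Put $M_j=\pi^*((j-1)K-tS)|_T$. The coefficient of $\Gamma$ in $M_j$ has fractional part $b$. Let $\Gamma^*\ge\Gamma$ be the Mumford pull-back of the image of $\Gamma$ in the normalization of $S_1$. Put
$$A_j=\lceil M_j-b\Gamma^*\rceil .$$
Then $A_j+\Gamma\le\lceil M_j\rceil$, with equality at the generic point of $\Gamma$.

The divisor $M_j-b\Gamma^*$ is numerically $\rho$-trivial. So the vanishing theorem gives
$$\mathcal F(A_j+\Gamma)/\mathcal F(A_j)=\rho_*\mathcal W,\qquad \mathcal W=\omega_\Gamma(A_j).$$
By (3.1), $\mathcal F(\lceil M_j\rceil)$ maps to $\mathcal O_X(jK)/\mathcal O_X(jK-S_1)$, and this map is an isomorphism at the generic point of $C$. It therefore induces an embedding $\mathcal W\subset\mathcal O_C(jK)$.

By the Hodge index theorem, (1.1) and (3.5),
$$b\,\Gamma^*\cdot\Gamma=b\,(\Gamma^*)^2\le b\,r\,(K\cdot C)^2<K\cdot C .$$
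The curve $\Gamma$ is not in the fractional part of $M_j-b\Gamma^*$. Hence
$$A_j\cdot\Gamma\ge(M_j-b\Gamma^*)\cdot\Gamma>(j-2-\tfrac k2)\,K\cdot C\ge(j-k-\tfrac32)\,K\cdot C .$$
This is (4.3). ∎

**Corollary 4.2.** *We have $\mu=\gamma=3$. The maximal ideal of $\mathcal O_{C,x}$ equals the conductor, and $I_C\subset\mathfrak m_x^2$.*

*Proof.* Since $m\ge2k+3$, the inequalities (4.1) and (4.2) give
$$\gamma<(k+\tfrac32)\,K\cdot C+2<\mu+2 .$$
By Lemma 2.3, the conductor is the maximal ideal and $C$ has embedding dimension $\mu$ at $x$. This dimension is at most $3$, because $X$ is smooth at $x$. As $\mu\ge3$, the assertions follow. ∎

**Theorem 4.3.** *If $(H_k)$ holds, then $\phi_m$ is a quasi-embedding for all $m\ge2r+2k+2$.*

*Proof.* Otherwise, by Theorem 3.6, we are in the situation of this section. By (4.1) and Corollary 4.2,
$$3>(2r+k+\tfrac12)\,K\cdot C .$$
By (1.1) this forces $K\cdot C=1/r$ and $k\le r-1$.

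Now take $j=2r-1$, which is at least $k+2$. Then $\lfloor jK\cdot C\rfloor=1$, so (4.2) gives $\gamma<3$. This contradicts Corollary 4.2. ∎

This proves part (i) of the Main Theorem.

## 5. Threefolds of index one

**Lemma 5.1.** *If $r=1$, then $(H_1)$ holds.*

*Proof.* By the Miyaoka–Yau inequality, $\chi(\omega_X)>0$ (see [3], §2). If $q(X)=0$, this gives $p_g(X)\ge2$, and we are done.

Suppose $q(X)>0$. Since $X$ has rational singularities, the Albanese map $a$ is a morphism. For general $\xi\in\operatorname{Pic}^0(X)$, at least one of $h^0(K+\xi)$ and $h^2(K+\xi)$ is nonzero.

Suppose that $h^0(K+\xi)\neq0$. The effective Cartier divisors in the classes $K+\xi$, $\xi\in\operatorname{Pic}^0(X)$, form a proper family. It has infinitely many members, all of the same degree. Their union is closed and is not contained in a divisor, so it is $X$.

Suppose that $h^2(K+\xi)\ne0$. By generic vanishing [9], the sheaves $R^ia_*\omega_X\otimes\xi$ have no higher cohomology. So $R^2a_*\omega_X\otimes\xi$ has a nonzero section. By [13], $R^2a_*\omega_X$ is torsion free on $a(X)$. Hence $a$ is a fibration over a smooth curve $B$, and $R^2a_*\omega_X=\omega_B$. It follows that $g(B)\ge2$.

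The sheaves $a_*\mathcal O_X(jK_{X/B})$ are nef by [21], and they generate $\mathcal O_X(jK_{X/B})$ for $j\gg0$. So $K_{X/B}$ is nef. For every fibre $S$ of $a$, the divisor $K-S\equiv K_{X/B}+(2g(B)-3)S$ is therefore nef. ∎

**Theorem 5.2.** *If $r=1$, then $\phi_m$ is a quasi-embedding for all $m\ge5$.*

*Proof.* By Lemma 5.1 we may take $k=1$. Theorem 4.3 covers $m\ge6$. By Theorem 3.6, $\phi_5$ is an injective morphism.

Suppose that $\phi_5$ fails to separate a tangent vector at a smooth point $x$. We use the notation of §4. From (4.1) and $\mu=3$ we get $K\cdot C=1$.

Let $\mathcal N$ be the pull-back of $\mathcal O_X(5K)$ to $\tilde C$, which has degree $5$. Let $\Theta$ be the scheme-theoretic fibre of $\tilde C\to C$ over $x$, which has degree $3$. By Corollary 4.2,
$$\mathfrak m_x\mathcal O_C(5K)=\mathcal N(-\Theta),\qquad \mathfrak m_x^2\mathcal O_C(5K)=\mathcal N(-2\Theta).$$
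Since $I_C\subset\mathfrak m_x^2$, the form $\lambda$ factors through $\mathcal O_C(5K)$. It kills $\mathcal N(-2\Theta)$.

Let $\mathcal I\subset\mathcal I'$ be the piece carrying $\lambda$, with bundle $\mathcal V$. As $\lambda(\mathcal I')\ne0$, the sheaf $\mathcal I'$ is not contained in $I_C\cdot\mathcal O_X(5K)$. So $\mathcal V$ is a line bundle on $\tilde C$ which embeds in $\mathcal O_C(5K)$. It then lies in the conductor, so $\mathcal V\subset\mathcal N(-\Theta)$.

The piece has width $\frac52$. By (3.2),
$$2g+1\le\deg\mathcal V\le2 .$$
Thus $\tilde C\cong\mathbb P^1$, and $\mathcal V$ is either $\mathcal N(-\Theta)$ or $\mathcal N(-\Theta-z)$ for a point $z$. Note that $\mathcal N(-2\Theta)\cong\mathcal O(-1)$ has no cohomology.

If $\mathcal V\supset\mathcal N(-2\Theta)$, then $H^0(\mathcal V)$ surjects onto $\mathcal V/\mathcal N(-2\Theta)$, on which $\lambda\ne0$. These sections lift to $X$, which is a contradiction.

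Otherwise $\mathcal V=\mathcal N(-\Theta-z)$, where $z$ does not lie over $x$. We add one more section, as in [3], Proposition 3.1. Since $\phi_5$ is injective, some section of $5K$ vanishes at $x$ but not at the image of $z$. Together with $H^0(\mathcal V)$ it spans $H^0(\mathcal N(-\Theta))$.

So all sections of $\mathcal N(-\Theta)$ lift to $X$. They surject onto $\mathcal N(-\Theta)/\mathcal N(-2\Theta)$, on which $\lambda\neq0$. This is again a contradiction. ∎

This proves part (ii) of the Main Theorem.

## 6. Examples

**Example 6.1.** Let $X$ be the product of a general surface of degree $10$ in $\mathbb P(1,1,2,5)$ with a curve of genus at least $2$. Then $r=1$ and $\phi_4$ has degree $2$. So $e_0(1)\ge5$.

**Example 6.2.** Let $X$ be a general hypersurface of degree $14$ in $\mathbb P(1,1,2,2,7)$, as in [11]. It has $K=\mathcal O(1)$, $r=2$ and $p_g=2$.

Consider the curve where the two coordinates of weight $1$ vanish. Its general point is a smooth point of $X$. The only monomial of degree $7$ which does not vanish on it is the coordinate of weight $7$. So $\phi_7$ contracts this curve. The bound $2r+2k+2=8$ is therefore sharp for $(r,k)=(2,1)$.

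**Example 6.3.** Let $r\ge3$ be odd. Let $\tilde W$ be the total space of $\mathcal O(-1)\oplus\mathcal O(-2)$ over $\mathbb P^1$. It is the quotient of $(\mathbb C^2\setminus0)\times\mathbb C^2$ by $\mathbb C^*$, acting on $(z_1,z_2,w_1,w_2)$ with weights $(1,1,-1,-2)$.

Let the group of $r$-th roots of unity act with weights $(1,-1,0,0)$, and let $W$ be the quotient of $\tilde W$. Then $W$ is smooth except at two terminal points of type $\frac1r(2,-2,1)$. Both lie on the image $C$ of the zero section.

The form $dz_1\wedge dz_2\wedge dw_1\wedge dw_2$ is invariant under the finite group and has $\mathbb C^*$-weight $-1$. Hence $K_W\cdot C=1/r$. A section of $mK_W$ defined near $C$ restricts on $C$ to a combination of the monomials
$$z_1^iz_2^j,\qquad i+j=m,\quad i\equiv j \pmod r .$$
For $m=2r-2$, the difference $i-j$ is even, divisible by $r$, and less than $2r$ in absolute value. So only $(z_1z_2)^{r-1}$ occurs.

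It remains to compactify. Let $W\to W_0$ be the contraction of $C$ to a point $o$ of an affine variety. Choose a projective compactification $\bar W_0$ which is smooth outside $o$. Let $\bar W\to\bar W_0$ be the corresponding modification. Then $K_{\bar W}$ is relatively ample.

Take $H$ sufficiently ample on $\bar W_0$. Let $X\to\bar W$ be the double cover branched along a general member of $|2H|$. Then $K_X$ is the pull-back of the ample divisor $K_{\bar W}+H$. The cover splits over an analytic neighbourhood of $C$, and $X$ is smooth away from the preimage of $C$.

So $X$ is a canonical threefold of index $r$. On a copy of $C$, whose general point is smooth in $X$, the map $\phi_{2r-2}$ is constant or undefined. Hence $e_0(r)\ge2r-1$.

By [2], every threefold of general type has $h^0(kK)\ge2$ for some $k\le18$. Part (i) of the Main Theorem therefore gives $e_0(r)\le2r+38$. Together with part (ii) and Examples 6.1 and 6.3, this proves part (iii).
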